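# Splines on hyperplane partitions, the Freudenthal triangulation, and formality of arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the module of splines on any partition of a convex domain in ℝⁿ by hyperplanes is a direct sum of local modules, one for each flat. The summands are the terms of the minimal complexes of Finis and Lapid. We deduce a closed formula for the dimension of the space of $C^r$ splines of degree at most $d$ on the Freudenthal–Kuhn triangulation, for all $n$, $r$ and $d$. We also prove that the continuous splines on a central arrangement form a free module if and only if the arrangement is totally formal. Simplicial arrangements and all restrictions of free arrangements are totally formal. For totally formal arrangements, the relation algebras of Finis and Lapid are generated in degree one, as they asked.

## 1. Introduction

### 1.1. Setting

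Let $\Omega\subset\mathbb R^n$ be nonempty, open and convex. Let $\mathcal A$ be a finite set of affine hyperplanes meeting $\Omega$. They cut $\Omega$ into chambers, forming a *cross-cut partition*. A *flat* is an intersection of members of $\mathcal A$ that meets $\Omega$. The flats form a poset $L$ under reverse inclusion, ranked by codimension, with least element $\hat0=\mathbb R^n$. We write $Y\prec X$ if $X$ covers $Y$.

Let $S=\mathbb R[x_1,\dots,x_n,z]$, and let $\alpha_H\in S$ be the homogenized equation of $H$. Fix integers $r_H\ge0$ and put $m_H=r_H+1$. The *spline module* $M$ consists of the families $(f_C)$ of elements of $S$, indexed by the chambers, such that $\alpha_H^{m_H}$ divides $f_C-f_{C'}$ whenever $C$ and $C'$ are adjacent across $H$. If all $r_H$ equal $r$, then setting $z=1$ identifies $M_d$ with the space $\mathcal S^r_d$ of $C^r$ piecewise polynomials of degree at most $d$ [BR].

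We recall the minimal complexes of Finis and Lapid [FL, Definition 3.4]. A *datum* $\mathcal D=(U_0,(U_H))$ is a vector space with one subspace for each hyperplane. Put $V_{\hat0}=U_0$ and $V_H=U_H$. For $\operatorname{rk}X\ge2$ define recursively
$$V_X=\ker\Big(\bigoplus_{Y\prec X}V_Y\longrightarrow\bigoplus_{Z<X,\ \operatorname{rk}Z=\operatorname{rk}X-2}V_Z\Big).$$
The map is the sum of the inclusions $V_Y\subset\bigoplus_{Z\prec Y}V_Z$. These inclusions make $V_{\le X}=\bigoplus_{Y\le X}V_Y$ a complex graded by rank. We call it *acyclic* if it is exact in positive degrees.

For a central arrangement in a vector space $W$ over any field, the datum $(W^*,(H^\perp))$ gives the *relation complex* of Brandt and Terao [BT]. The arrangement is *totally formal* [D2] if every $V_{\le X}$ is acyclic for this datum. Equivalently, every localization is $k$-formal for every $k$.

### 1.2. Previous results

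**Cross-cut partitions.** In the plane, the dimension is known by work of Chui and Wang [CW], and $M$ is always free by Schenck and Stillman [SS]. Checa et al. [C+] recently treated central arrangements in $\mathbb R^3$. They obtain a formula for generic arrangements, and for homogeneous splines of large degree in general. They leave three-dimensional cross-cut partitions to future work.

**The Freudenthal triangulation.** The case $r=0$ is classical, and $n=2$ is a planar cross-cut partition. Hecklin, Nürnberger and Zeilfelder [HNZ] determined the dimension for $n=3$, $r=1$. I know of no formula valid in all degrees for $n=3$, $r\ge2$, or for $n\ge4$, $r\ge1$. For a different partition, the Alfeld split of one simplex, Schenck [S2] obtained a formula for all $n,r,d$ from a theorem of Terao [T].

**Formality.** Free arrangements are totally formal [BT]. Simplicial arrangements are 2-formal [FR]. Restriction preserves 2-formality but not 3-formality [MMR].

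**Relation algebras.** Finis and Lapid proved an exact sequence of Bernstein–Lunts type for their relation algebras, assuming that the relation complex has a special contracting homotopy. They constructed such homotopies for restrictions of reflection arrangements, and noted that their conclusion also holds for simplicial arrangements of rank at most 4 [FL, Theorems 4.10 and 6.9, Remark 6.12]. They asked whether the first-order relation algebra is generated in degree one [FL, Remark 7.2].

### 1.3. New results

Put $x_0=0$. The *Freudenthal–Kuhn triangulation* of $\mathbb R^n$ is cut out by the hyperplanes $x_i-x_j=k$, where $0\le i<j\le n$ and $k\in\mathbb Z$. It divides each unit cube into $n!$ simplices. A flat determines a partition of $\{0,\dots,n\}$, in which $i$ and $j$ lie in the same block if $x_i-x_j$ is constant on the flat.

For a permutation $w$ of $\{0,\dots,n\}$, let $f_\Omega(w)$ be the number of flats meeting $\Omega$ whose blocks are the cycles of $w$. Put
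$$\delta_r(w)=\Big\lceil\frac{r+1}2\Big\rceil\,\#\{i:w(i)>i\}+\Big\lfloor\frac{r+1}2\Big\rfloor\,\#\{i:w(i)<i\}.$$
We set $\binom ab=0$ for $a<b$.

**Theorem A.** *Let $\Omega\subset\mathbb R^n$ be bounded, open and convex, partitioned by the Freudenthal–Kuhn triangulation. For every $r\ge0$ the module of $C^r$ splines is free, and for every $d\ge0$,*
$$\dim\mathcal S^r_d=\sum_{w\in\mathfrak S_{n+1}}f_\Omega(w)\binom{d-\delta_r(w)+n}{n}.$$
*For the cube $\Omega=(0,N)^n$, with $N$ a positive integer,*
$$f_\Omega(w)=(N-1)^{|c_0|-1}\prod_{c\ne c_0}\big(N^{|c|}-(N-1)^{|c|}\big),$$
*where $c$ runs over the cycles of $w$ and $c_0$ is the cycle containing $0$.*

Theorem A rests on a general decomposition.

**Theorem B.** *Take any cross-cut partition and any integers $r_H\ge0$. Let $V_X$ be the terms of the minimal complex of $(S,(\alpha_H^{m_H}S))$.*

1. *There is an isomorphism of graded $S$-modules $M\cong\bigoplus_{X\in L}V_X$.*
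2. *$M$ is free if and only if every $V_{\le X}$ is acyclic.*

The summand $V_X$ depends only on the forms $\alpha_H^{m_H}$ with $H\supset X$. So the dimension problem for cross-cut partitions is local, in every dimension and degree. We do not claim a closed formula for $V_X$ in general.

For continuous splines, the local condition is total formality.

**Theorem C.**

1. *For a real central arrangement, the following are equivalent.*
   - *(a) It is totally formal.*
   - *(b) The ring of continuous piecewise polynomials on its fan is free over the polynomial ring.*
   - *(c) The Bernstein–Lunts complex, with terms $\bigoplus_{\operatorname{codim}\sigma=p}\mathbb R[\operatorname{span}\sigma]$ summed over the cones of the fan, is exact in degrees $p>0$.*
2. *An arrangement over any field whose intersection lattice is that of a real simplicial arrangement is totally formal.*
3. *Every restriction of a totally formal arrangement is totally formal. In particular, so is every restriction of a free arrangement.*

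The relation algebras in the next theorem are recalled in Section 7. For $k=0$ the relation algebra is the ring of piecewise polynomials.

**Theorem D.** *Let $\mathcal A$ be a totally formal real central arrangement of rank $n$, and let $0\le k<n$. Let $\mathfrak M$ be its $k$-th order relation algebra with respect to any subspace in general position. Then the modified Euler–Poincaré complex of $\mathfrak M$ is exact, $\operatorname{reg}\mathfrak M\le n-k$, and $\mathfrak M$ is generated as an $\mathbb R$-algebra by its elements of degree one.*

By Theorem C(1), the hypothesis is necessary for exactness when $k=0$. So total formality characterizes the arrangements for which the conclusion of [FL, Theorem 6.9] holds for all $k$. The last assertion answers the question of Finis and Lapid for all these arrangements.

### 1.4. Sources of the ideas

We work with functors on the poset of flats, as Yuzvinsky [Y] did for logarithmic derivations. The splitting in Section 3 is modelled on the wedge decompositions of Ziegler and Živaljević [ZZ]. It may also be viewed as a version with coefficients of the Varchenko–Gelfand filtration [VG]. Section 4 is related to Schenck's freeness criterion [S1]. The use of Terao's theorem for splines comes from [S2]. Section 6 imitates Mumford's argument on multiplication of sections of regular sheaves.

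## 2. Modules on the poset of flats

In this section $L$ is a poset of flats as above, or any geometric lattice. Its lower intervals are geometric lattices. Two elements with a common upper bound have a join, and $\operatorname{rk}(X\vee Y)\le\operatorname{rk}X+\operatorname{rk}Y$.

Fix a field $\mathbb K$. An *$L$-module* is a functor $F$ from $L$ to $\mathbb K$-vector spaces, so there are maps $F(X)\to F(Y)$ for $X\le Y$. Exactness and tensor products are defined pointwise. Let $P_X$ have value $\mathbb K$ at each $Y\ge X$ and value $0$ elsewhere, with identity maps between the nonzero values. Direct sums of such modules are called *projective*.

For $X\in L$ define a complex
$$B_i^X(F)=\bigoplus_{X_0<\dots<X_i=X}F(X_0),\qquad \partial=\sum_{j=0}^{i-1}(-1)^jd_j .$$
Here $d_j$ omits $X_j$, and $d_0$ also applies $F(X_0)\to F(X_1)$. Let $T_i^X(F)$ be its homology. It vanishes for $i>\operatorname{rk}X$ and depends only on the restriction of $F$ to $L_{\le X}$. Short exact sequences of $L$-modules give long exact sequences. By functoriality, $T_i^X(F)$ inherits any grading or module structure of $F$.

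For a vector space $E$,
$$T_i^X(P_Y\otimes E)=\begin{cases}E&\text{if }i=0\text{ and }X=Y,\\0&\text{otherwise.}\end{cases}\tag{2.1}$$
Indeed, for $Y<X$ the complex is, up to a shift, the augmented chain complex of the poset $[Y,X)$, which has a least element.

If the values of $F$ are finite-dimensional, Hall's formula for the Möbius function gives
$$\sum_i(-1)^i\dim T_i^X(F)=\sum_{Y\le X}\mu(Y,X)\dim F(Y).\tag{2.2}$$

**Definition.** $F$ is *$a$-regular* if $T_i^X(F)=0$ whenever $\operatorname{rk}X>i+a$. It is *regular* if it is $0$-regular.

**Lemma 2.1.** *Every $L$-module $F$ has a finite resolution $G_\bullet\to F$ with $G_i=\bigoplus_XP_X\otimes T_i^X(F)$, which we call its minimal resolution. Moreover, $F$ is $a$-regular if and only if it has a finite resolution whose $i$-th term is a sum of modules $P_X$ with $\operatorname{rk}X\le i+a$.*

*Proof.* The space $T_0^X(F)$ is the quotient of $F(X)$ by the images of the $F(Y)$ with $Y<X$. Splitting these quotients gives a map $G_0\to F$. It is surjective, by induction on rank, and it induces isomorphisms on all $T_0^X$. By (2.1), its kernel $F'$ satisfies $T_i^X(F')\cong T_{i+1}^X(F)$.

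Now repeat with $F'$. The process ends because $T_i^X=0$ for $i>\operatorname{rk}X$. This proves the first assertion and the "only if" part. The "if" part follows from (2.1) and the long exact sequence, by induction on the length of the resolution. ∎

**Lemma 2.2.** *(a) If $F$ is $a$-regular and $G$ is $b$-regular, then $F\otimes G$ is $(a+b)$-regular. In characteristic zero, symmetric powers of regular modules are regular.*

*Now let $L$ be a geometric lattice, let $Y\in L$, and let $G$ be an $L_{\le Y}$-module.*

*(b) The $L$-module $G^Y(Z)=G(Z\wedge Y)$ satisfies $T^X_i(G^Y)=0$ for all $i$ and all $X\not\le Y$. If $G$ is $a$-regular, so is $G^Y$.*

*(c) If $G$ is $a$-regular, so is its extension by zero to $L$.*

*(d) Let $F$ be supported at the single element $Y$, and let $X\ge Y$. Then $T_i^X(F)$ vanishes unless $i=\operatorname{rk}X-\operatorname{rk}Y$. In that degree it is a sum of $|\mu(Y,X)|$ copies of $F(Y)$.*

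*Proof.* (a) The module $P_X\otimes P_Y$ is $P_{X\vee Y}$ if the join exists, and $0$ otherwise. Tensor two resolutions and apply Lemma 2.1. In characteristic zero, symmetric powers are direct summands of tensor powers.

(b) The functor $G\mapsto G^Y$ is exact and sends $P_Z$ to $P_Z$ for $Z\le Y$. Apply it to the minimal resolution.

(c) For an atom $H$, the module $E_H=P_{\hat0}/P_H$ is regular. Every element of $L$ is a join of atoms, so the extension by zero is $G^Y\otimes\bigotimes_{H\not\le Y}E_H$. Apply (a) and (b).

(d) By (c), $F$ is $(\operatorname{rk}Y)$-regular, so $T_i^X(F)=0$ for $i<\operatorname{rk}X-\operatorname{rk}Y$. For $i>\operatorname{rk}X-\operatorname{rk}Y$ we have $B_i^X(F)=0$. The multiplicity follows from (2.2) in the case $F(Y)=\mathbb K$. ∎

A datum $\mathcal D$ defines the $L$-module
$$F_{\mathcal D}(X)=U_0\Big/\sum_{H\le X}U_H .$$

**Lemma 2.3.** *There are natural isomorphisms $T^X_{\operatorname{rk}X}(F_{\mathcal D})\cong V_X$. The module $F_{\mathcal D}$ is regular if and only if every $V_{\le X}$ is acyclic.*

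*Proof.* Put $c=\operatorname{rk}X$ and $T_X=T_c^X(F_{\mathcal D})$. An element of $B_c^X$ is a family $f=(f_\xi)$ in $U_0$, indexed by the chains $\xi=(\hat0=X_0\prec\dots\prec X_c=X)$. The maps $d_j$ take values in different summands. So $f$ is a cycle if and only if $d_jf=0$ for each $j$.

This gives $T_{\hat0}=U_0$ and $T_H=U_H$. For $c\ge2$, the conditions $d_0f=\dots=d_{c-2}f=0$ say that $f\in\bigoplus_{Y\prec X}T_Y$. The condition $d_{c-1}f=0$ says that $f$ maps to zero in $\bigoplus_ZT_Z$. This is the recursion defining $V_X$.

Suppose that every $V_{\le X}$ is acyclic. Then the modules $\bigoplus_{\operatorname{rk}X=i}P_X\otimes V_X$ form a resolution of $F_{\mathcal D}$, so $F_{\mathcal D}$ is regular.

Conversely, suppose that $F_{\mathcal D}$ is regular. Its minimal resolution then has the form $G_i=\bigoplus_{\operatorname{rk}X=i}P_X\otimes T_X$. Evaluation at $\hat0$ and at an atom $H$ identifies $T_H\to T_{\hat0}$ with $U_H\subset U_0$. Evaluation at $X$ of rank at least two identifies $T_X$ with the kernel of $\bigoplus_{Y\prec X}T_Y\to\bigoplus_ZT_Z$. By induction on rank, $G_\bullet(X)\cong V_{\le X}$. Hence $V_{\le X}$ is acyclic. ∎

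## 3. The decomposition theorem

Return to $\Omega$ and $\mathcal A$. The hyperplanes divide $\Omega$ into finitely many relatively open convex *cells* of various dimensions. The affine hull $|\sigma|$ of a cell $\sigma$ is a flat. Orient each cell. For an $L$-module $F$ put
$$C^p(F)=\bigoplus_{\operatorname{codim}\sigma=p}F(|\sigma|).$$
The differential $\delta:C^p\to C^{p+1}$ is the cellular boundary, combined with the maps $F(|\sigma|)\to F(|\tau|)$ for $\tau\subset\bar\sigma$. Write $H^p(F)$ for the cohomology.

Let $C_X^\bullet$ be the complex of integral chains on the cells contained in $X$, graded by codimension in $\mathbb R^n$. It computes the Borel–Moore homology of $X\cap\Omega$, which is homeomorphic to $\mathbb R^{\dim X}$. Therefore
$$H^p(C_X^\bullet)=0\quad(p\ne\operatorname{rk}X),\qquad H^{\operatorname{rk}X}(C_X^\bullet)=\mathbb Z\,[X],\tag{3.1}$$
where $[X]$ is a fundamental cycle.

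**Theorem 3.1.** *There are isomorphisms, natural in $F$,*
$$H^p(F)\cong\bigoplus_{X\in L}T^X_{\operatorname{rk}X-p}(F).$$

*Proof.* For each chain $\xi=(X_0<\dots<X_i=X)$ we choose an element $c(\xi)\in C_{X_0}^{\operatorname{rk}X-i}$, independent of $F$, such that
$$c(X)=[X],\qquad \delta c(\xi)=\sum_{j=0}^{i-1}(-1)^jc(d_j\xi)\quad(i\ge1).\tag{3.2}$$
We do this by induction on $i$. The sum in (3.2) lies in $C_{X_0}^{\operatorname{rk}X-i+1}$. It is a cocycle: for $i=1$ it equals $[X]$, and for $i>1$ this follows from the induction hypothesis and $\partial^2=0$. Since $\operatorname{rk}X_0\le\operatorname{rk}X-i$, it is a coboundary by (3.1). So $c(\xi)$ exists.

Write $c(\xi)=\sum_\sigma c_\sigma(\xi)\,\sigma$. Every cell that occurs satisfies $|\sigma|\ge X_0$. Define
$$\Phi_F:\bigoplus_XB^X_{\operatorname{rk}X-p}(F)\longrightarrow C^p(F)$$
by sending $f\in F(X_0)$, in the summand indexed by $\xi$, to $\sum_\sigma c_\sigma(\xi)\,f_\sigma\,\sigma$. Here $f_\sigma$ is the image of $f$ in $F(|\sigma|)$. By (3.2), $\Phi_F$ is a map of complexes. It is natural in $F$, and its source and target are exact functors of $F$.

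For $F=P_Y\otimes E$, formulas (2.1) and (3.1) show that both sides have cohomology $E$, concentrated in degree $\operatorname{rk}Y$. There $\Phi_F$ sends $e$ to $[Y]\otimes e$. Thus $\Phi_F$ is a quasi-isomorphism for projective $F$. The general case follows from the five lemma, by induction on the length of the minimal resolution. ∎

Theorem 3.1 and Lemma 2.3 give the following.

**Corollary 3.2.** *An $L$-module $F$ is regular if and only if $H^p(F)=0$ for all $p>0$. For every datum $\mathcal D$ there is a natural isomorphism*
$$H^0(F_{\mathcal D})\cong\bigoplus_{X\in L}V_X .$$
*The higher cohomology of $F_{\mathcal D}$ vanishes if and only if every $V_{\le X}$ is acyclic.*

For a central arrangement, $H^0(F_{\mathcal D})$ is the graphical module of [FL, §6.2]. As noted there, vanishing of the higher cohomology is equivalent to exactness of the modified Euler–Poincaré complex. So the sufficient condition of [FL, Proposition 6.4] is also necessary, for modules over any algebra over a field.

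## 4. Proof of Theorem B

Take $\mathcal D=(S,(\alpha_H^{m_H}S))$ and $F=F_{\mathcal D}$. By definition $M=H^0(F)$. Part (1) is then Corollary 3.2. The isomorphism is graded and $S$-linear because it is natural.

For part (2), we must show that all the $V_X$ are free if and only if $F$ is regular.

Fix a flat $X$ of rank $c$. Let $R\subset S$ be the subring generated by the $\alpha_H$ with $H\supset X$. It is a polynomial ring in $c$ variables, and $S$ is a polynomial ring over $R$. On $L_{\le X}$ put
$$J(Y)=(\alpha_H^{m_H}:H\le Y)\subset R,\qquad \bar F(Y)=R/J(Y),\qquad \bar V=T_c^X(\bar F).$$
Then $T_i^Y(F)=S\otimes_RT_i^Y(\bar F)$ for all $Y\le X$. In particular, $V_X$ is free if and only if $\bar V$ is.

The ring $\bar F(Y)$ is a polynomial ring in $c-\operatorname{rk}Y$ variables over an Artinian ring. Hence
$$\operatorname{depth}\bar F(Y)=c-\operatorname{rk}Y,\qquad \operatorname{depth}J(Y)\ge c-\operatorname{rk}Y .$$
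A chain $X_0<\dots<X_i=X$ has $\operatorname{rk}X_0\le c-i$. So $B_i^X(\bar F)$ and $B_i^X(J)$ both have depth at least $i$.

**Suppose that $F$ is regular.** Then
$$0\to\bar V\to B_c^X(\bar F)\to\dots\to B_0^X(\bar F)\to0$$
is exact. By the depth lemma and induction on $i$, the cycles in $B_i^X(\bar F)$ have depth at least $i$. So $\bar V$ has depth $c$ and is free.

**Suppose that all the $V_X$ are free.** We prove by induction on $c$ that $T_i^X(\bar F)=0$ for $i<c$.

For $c\ge1$ we have $T_0^X(\bar F)=0$, because $\bar F(\hat0)\to\bar F(X)$ is onto. So assume $c\ge2$. The sequence $0\to J\to P_{\hat0}\otimes R\to\bar F\to0$ gives
$$T_{i+1}^X(\bar F)\cong T_i^X(J)\qquad(i\ge0).$$
Also $T_0^X(J)=0$, because $J(X)$ is the sum of the ideals $J(H)$.

We claim that $T_i^X(\bar F)$ has finite length for $i<c$. Let $\mathfrak p$ be a prime of $R$ other than the irrelevant ideal. Let $Y<X$ be the intersection of the hyperplanes $H\supset X$ with $\alpha_H\in\mathfrak p$. If $Z\not\le Y$, then $J(Z)\not\subset\mathfrak p$, so $\bar F(Z)_{\mathfrak p}=0$. Thus $\bar F_{\mathfrak p}$ is the extension by zero of its restriction to $L_{\le Y}$. That restriction is regular by induction. Lemma 2.2(c) now gives $T_i^X(\bar F)_{\mathfrak p}=0$ for $i<c$, which proves the claim.

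Since $J(\hat0)=0$, we have $B_c^X(J)=0$. So $\bar V$ is the module of cycles in $B_{c-1}^X(J)$. Consider the complex
$$0\to\bar V\to B_{c-1}^X(J)\to\dots\to B_0^X(J),$$
with $\bar V$ in degree $c$. Its term of degree $i$ has depth at least $i$, and its homology in positive degrees has finite length. The acyclicity lemma of Peskine and Szpiro [PS] says that such a complex is exact in positive degrees. Hence $T_i^X(J)=0$ for $1\le i\le c-2$, which completes the induction. ∎

**Example.** Let $\mathcal A$ be an essential central arrangement in $\mathbb R^n$ in which any $n$ forms are independent. Below degree $n$, the minimal complex is the Koszul complex $K_\bullet$ on the elements $\alpha_H^{m_H}$. Thus
$$M\cong K_0\oplus\dots\oplus K_{n-1}\oplus Z_{n-1},$$
where $Z_{n-1}$ is the module of Koszul cycles. For $n=3$, an Euler characteristic computation turns this into [C+, Theorem 1.1].

## 5. Proof of Theorem A

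Put $m=r+1$, $u=t^{\lceil m/2\rceil}$ and $v=t^{\lfloor m/2\rfloor}$. Define
$$p_b(t)=\sum_{j=1}^{b-1}u^jv^{b-j},$$
so that $p_1=0$.

For a finite nonempty set $I$, let $R_I=\mathbb R[y_i:i\in I]$. For $\sigma\subset I$, let $J_\sigma$ be the ideal generated by the $(y_i-y_j)^m$ with $i,j\in\sigma$. Form the complex
$$Q_I^q=\bigoplus_{\sigma\subset I,\ |\sigma|=q}R_I/J_\sigma\qquad(0\le q\le|I|),$$
whose differential is the augmented simplicial coboundary combined with the quotient maps.

The kernel of $Q_I^1\to Q_I^2$ is the module $D_I$ of derivations of the braid arrangement on $I$ with constant multiplicity $m$. We use two published results, with $b=|I|$.

- **Terao [T].** The module $D_I$ is free. It has a basis consisting of $(1,\dots,1)$ and $b-1$ further homogeneous elements. Their degrees are all $kb$ if $m=2k$, and are $kb+1,\dots,kb+b-1$ if $m=2k+1$.
- **DiPasquale [D1, Corollary 5.6], for the complete graph.** The module $D_I$ is free if and only if $H^q(Q_I)=0$ for all $q\ge2$.

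Together they give:

$$H^q(Q_I)=0\ \text{ for }q\ne1,\qquad \operatorname{Hilb}H^1(Q_I)=\frac{p_b(t)}{(1-t)^b}.\tag{5.1}$$

This also holds for $b=1$, where $Q_I$ is exact.

Let $\Pi_I$ be the lattice of partitions of $I$, with greatest element $\hat1$. Define a $\Pi_I$-module by
$$F_I(\pi)=R_I\Big/\sum_{\beta\in\pi}J_\beta=\bigotimes_{\beta\in\pi}R_\beta/J_\beta .$$

**Proposition 5.1.** *The module $F_I$ is regular. If $b=|I|\ge2$, then $T^{\hat1}_{b-1}(F_I)$ has Hilbert series $g_b(t)/(1-t)^b$, where*
$$g_b=\sum_{\pi\in\Pi_I}(\#\pi-1)!\prod_{\beta\in\pi}p_{|\beta|}$$
*and $\#\pi$ is the number of blocks.*

*Proof.* The case $b=1$ is trivial, so let $b\ge2$. For $\pi\ne\hat1$, the restriction of $F_I$ to $[\hat0,\pi]=\prod_{\beta\in\pi}\Pi_\beta$ is the tensor product of the pullbacks of the $F_\beta$. It is regular by induction and Lemma 2.2(a),(b). It remains to compute $T_i^{\hat1}(F_I)$.

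For $\sigma\subset I$, let $\hat\sigma$ be the partition that joins the elements of $\sigma$ and leaves all other elements as singletons. The simplicial coboundary defines a complex of $\Pi_I$-modules
$$\mathcal Q^q(\pi)=\bigoplus_{|\sigma|=q}F_I(\pi\wedge\hat\sigma)\qquad(0\le q\le b).$$
Consider the bounded double complex $B_i^{\hat1}(\mathcal Q^q)$, with total degree $q-i$. We compute its total cohomology in two ways.

*First way.* If $\sigma\ne I$, then $\hat\sigma\ne\hat1$. So Lemma 2.2(b) gives $T_i^{\hat1}(\mathcal Q^q)=0$ for all $i$ and all $q<b$. Since $\mathcal Q^b=F_I$, the total cohomology in degree $b-i$ is $T_i^{\hat1}(F_I)$.

*Second way.* Intersecting $\sigma$ with the blocks of $\pi$ gives an isomorphism of complexes
$$\mathcal Q^\bullet(\pi)\cong\bigotimes_{\beta\in\pi}Q_\beta^\bullet .$$
By (5.1) and the Künneth formula, its cohomology is $\bigotimes_\beta H^1(Q_\beta)$, concentrated in degree $\#\pi$. Hence the $\Pi_I$-module $H^q(\mathcal Q^\bullet)$ is supported on partitions with exactly $q$ blocks.

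These partitions all have rank $b-q$, so they are pairwise incomparable. Therefore $H^q(\mathcal Q^\bullet)$ is a direct sum of modules supported at single elements. By Lemma 2.2(d), $T_i^{\hat1}(H^q(\mathcal Q^\bullet))$ vanishes unless
$$i=(b-1)-(b-q)=q-1.$$
So the total cohomology is concentrated in degree $1$.

Comparing the two computations gives $T_i^{\hat1}(F_I)=0$ for $i\ne b-1$. The second computation also gives the Hilbert series, since $|\mu(\pi,\hat1)|=(\#\pi-1)!$. ∎

**Lemma 5.2.** *For $b\ge2$ we have $g_b(t)=\sum_wt^{\delta_r(w)}$, summed over the $b$-cycles $w$ on an ordered set of $b$ elements.*

*Proof.* Give a permutation the weight $t^{\delta_r(w)}=u^{\#\{i:w(i)>i\}}v^{\#\{i:w(i)<i\}}$. The classical exponential generating function of derangements by excedances (see [Bre]) is, in homogeneous form,
$$\frac{u-v}{ue^{vs}-ve^{us}}=\Big(1-\sum_{b\ge2}p_b\frac{s^b}{b!}\Big)^{-1}.$$
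The right side remains valid when $u=v$. The weight is multiplicative over cycles, so the generating function of cycles of length at least two is the logarithm of this series. That logarithm is
$$\sum_{q\ge1}\frac{(q-1)!}{q!}\Big(\sum_bp_b\frac{s^b}{b!}\Big)^q=\sum_{b\ge2}g_b\frac{s^b}{b!}.\qquad∎$$

*Proof of Theorem A.* Let $X$ be a flat meeting $\Omega$, with blocks $\beta$. Choose integers $a_i$ such that $x_i-x_j=a_i-a_j$ on $X$ whenever $i$ and $j$ lie in one block. Put $y_i=x_i-a_iz$. The hyperplanes containing $X$ are exactly those with equations $y_i-y_j$, for distinct $i,j$ in one block.

So $L_{\le X}=\prod_\beta\Pi_\beta$. Up to adjoining polynomial variables, the module $F$ of Section 4 restricts to the tensor product of the pullbacks of the $F_\beta$. By Proposition 5.1 and Lemma 2.2, $F$ is regular. Hence $M$ is free, by Lemma 2.3 and Theorem B(2).

Since $F$ is regular, (2.2) applied in each degree gives
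$$\operatorname{Hilb}V_X=(-1)^{\operatorname{rk}X}\sum_{Y\le X}\mu(Y,X)\operatorname{Hilb}F(Y).$$
This expression is multiplicative over the blocks. With $g_1=1$, we obtain
$$\operatorname{Hilb}V_X=\frac{\prod_\beta g_{|\beta|}(t)}{(1-t)^{n+1}}=\frac{\sum_wt^{\delta_r(w)}}{(1-t)^{n+1}},$$
where $w$ runs over the permutations whose cycles are the blocks of $X$. Summing over $X$ by Theorem B(1) gives the dimension formula.

Finally, let $\Omega=(0,N)^n$. On the block containing $0$, a flat fixes each of the other coordinates to one of the values $1,\dots,N-1$. On any other block, of size $b$, it specifies an integer vector modulo constants whose entries differ by at most $N-1$. Normalizing the least entry to $0$ gives $N^b-(N-1)^b$ choices. ∎

**The trivariate formula.** Put $[j]=\binom{d-j+3}{3}$, $m_+=\lceil m/2\rceil$ and $m_-=\lfloor m/2\rfloor$. On the $N\times N\times N$ cube,
$$\begin{aligned}\dim\mathcal S_d^r={}&[0]+(9N-6)[m]+3(N-1)(2N-1)[2m]\\&+(6N^2-9N+4)\big([m+m_+]+[m+m_-]\big)\\&+(N-1)^3\big([m+2m_+]+4[2m]+[m+2m_-]\big).\end{aligned}$$
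For $r=0$ this is $(dN+1)^3$, as it must be. For $C^1$ cubics it is $12N^2+18N+4$.

**A threshold.** In any dimension, $f_\Omega(w)$ has degree $n$ in $N$ only when $w$ is an $(n+1)$-cycle. So $\dim\mathcal S^r_d$ has order $N^n$ exactly when $d\ge m_++n\,m_-$.

**Other Coxeter types.** Freeness can fail. In type $D_4$, the squares of the 12 positive roots lie in a 10-dimensional space, while the squares belonging to any flat of rank two are independent. So the minimal complex for $r=1$ is not acyclic, and the module of $C^1$ splines is not free.

## 6. Products

An element of $H^0(F)$ is a function from the chambers to $F(\hat0)$. Pointwise tensor product defines a map $H^0(F)\otimes H^0(G)\to H^0(F\otimes G)$.

**Theorem 6.1.** *If $F$ and $G$ are regular, this map is surjective.*

*Proof.* We first extend the product to higher degrees. Order the set $\mathcal C$ of cells by $\tau\le\sigma$ if $\sigma\subset\bar\tau$. Let $\hat H^p(F)$ be the cohomology of the usual cochain complex
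$$\prod_{\sigma_0<\dots<\sigma_p}F(|\sigma_p|).$$
These functors have long exact sequences. The Alexander–Whitney formula gives natural products $\hat H^a(F)\otimes\hat H^b(G)\to\hat H^{a+b}(F\otimes G)$, which commute up to sign with connecting maps.

The chambers around a cell are connected through walls whose closures contain that cell. Hence $\hat H^0(F)=H^0(F)$, and the product in degree zero is the given one.

Let $\mathcal C_X$ be the lower set of cells not contained in $X$. Then $\hat H^*(P_X)$ is the cohomology of the pair of order complexes of $\mathcal C$ and $\mathcal C_X$.

Topologize $\mathcal C$ so that the lower sets are open, and map each point of $\Omega$ to its cell. The preimage of $\mathcal C_{\le\sigma}$ is the open star of $\sigma$, which is open and convex. By McCord's theorems [Mc], each lower set has the same cohomology as its order complex and as its preimage in $\Omega$, naturally with respect to inclusions. Therefore
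$$\hat H^*(P_X)\cong H^*(\Omega,\Omega\setminus X;\mathbb K),$$
compatibly with products. This space is spanned by the Thom class of $X$, in degree $\operatorname{rk}X$.

We now prove a more general statement.

> If $F$ is $a$-regular and $G$ is $b$-regular, then $\hat H^a(F)\otimes\hat H^b(G)\to\hat H^{a+b}(F\otimes G)$ is surjective.

We use induction on the sum of the lengths of the two minimal resolutions.

If both modules are projective, we may take $F=P_X$ and $G=P_Y$, with $\operatorname{rk}X\le a$ and $\operatorname{rk}Y\le b$. The target vanishes unless $X\cap Y$ is a flat of rank $a+b$. In that case $X$ and $Y$ have ranks $a$ and $b$ and meet transversally. The product of their Thom classes is then the Thom class of $X\cap Y$.

Otherwise we may assume that $F$ is not projective, since the argument for $G$ is the same. Let $0\to F'\to G_0\to F\to0$ be the first step of its minimal resolution. Then $G_0$ is projective and $a$-regular, so $\hat H^{a+1}(G_0)=0$. The module $F'$ is $(a+1)$-regular. We obtain a diagram with exact rows, commutative up to sign:
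$$\begin{array}{cccccc}
\hat H^a(G_0)\otimes\hat H^b(G)&\to&\hat H^a(F)\otimes\hat H^b(G)&\to&\hat H^{a+1}(F')\otimes\hat H^b(G)&\to0\\
\downarrow&&\downarrow&&\downarrow\\
\hat H^{a+b}(G_0\otimes G)&\to&\hat H^{a+b}(F\otimes G)&\to&\hat H^{a+b+1}(F'\otimes G).
\end{array}$$
The outer vertical maps are surjective by induction, so the middle one is surjective. ∎

**Corollary 6.2.** *If $\Lambda$ is a regular $L$-module over a field of characteristic zero, then the algebra $\bigoplus_dH^0(\operatorname{Sym}^d\Lambda)$ is generated in degree one.*

*Proof.* By Lemma 2.2(a) and Theorem 6.1, the map $H^0(\Lambda)^{\otimes d}\to H^0(\Lambda^{\otimes d})$ is onto. The projection $\Lambda^{\otimes d}\to\operatorname{Sym}^d\Lambda$ splits. ∎

## 7. Formality and relation algebras

For a central arrangement, let $\Lambda(X)=X^*$ be the space of linear forms on $X$, with restriction maps. This is $F_{\mathcal D}$ for the datum defining the relation complex. By Lemma 2.3, *the arrangement is totally formal if and only if $\Lambda$ is regular.*

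*Proof of Theorem C.* (1) By Lemma 2.2(a), $\Lambda$ is regular if and only if $\operatorname{Sym}\Lambda$ is regular. The Bernstein–Lunts complex is $C^\bullet(\operatorname{Sym}\Lambda)$, so Corollary 3.2 gives (a) ⇔ (c).

For $r=0$, the module $F$ of Section 4 is $\operatorname{Sym}\Lambda\otimes\mathbb R[z]$. Likewise $M$ is the ring of piecewise polynomials tensored with $\mathbb R[z]$. So Theorem B(2) gives (a) ⇔ (b).

(2) We may assume that both arrangements are essential. Let $X\mapsto X'$ be the lattice isomorphism from the simplicial arrangement to the given one. Put $\Lambda'(X)=(X')^*$.

The walls of a chamber are independent, so the corresponding hyperplanes of the given arrangement are coordinate hyperplanes for some basis. It follows that, for each cell $\sigma$, the space $|\sigma|'$ is the direct sum of the lines $|\rho|'$ over the rays $\rho\subset\bar\sigma$. Restriction therefore gives
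$$\Lambda'(|\sigma|)\cong\bigoplus_{\rho\subset\bar\sigma}\Lambda'(|\rho|),$$
compatibly with passage to faces.

So $C^\bullet(\Lambda')$ is a direct sum over the rays $\rho$. The summand for $\rho$ is the Borel–Moore chain complex of the open star of $\rho$, with coefficients in $\Lambda'(|\rho|)$. This star is open and convex, so the summand has cohomology only in degree $0$. By Corollary 3.2, $\Lambda'$ is regular.

(3) The restriction to a flat $X$ has lattice $L_{\ge X}$, and its module of linear forms is the restriction of $\Lambda$. The module $P_Y$ restricts to $P_{X\vee Y}$, and the rank of $X\vee Y$ in $L_{\ge X}$ is at most $\operatorname{rk}Y$. Restrict the minimal resolution of $\Lambda$ and apply Lemma 2.1.

For the last assertion, localizations of free arrangements are free, and free arrangements are $k$-formal for all $k$ [BT, Theorem 4.15]. ∎

We now recall the relation algebras of [FL, §§2.3 and 6.3]. Let $\mathcal A$ be a real central arrangement in $U^*$, with relation complex $(V,\partial)$. Put $V_k=\bigoplus_{\operatorname{rk}X=k}V_X$.

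Let $P\subset U$ have codimension $k$, and let $\pi:U^*\to P^*$ be the projection. The subspace $P$ is in *general position* if $\pi$ is injective on each flat of rank $k$ and the flats of rank $k+1$ have distinct images. These images are hyperplanes in $P^*$. They form an arrangement $\mathcal A_P$, with lattice $L_P$.

The *$k$-th order relation algebra* is $\mathfrak M=H^0(F_{\mathcal D})$ for the following datum on $\mathcal A_P$. The space $U_0$ is $\operatorname{Sym}V_k$. For $X$ of rank $k+1$, the subspace $U_{\pi(X)}$ is the ideal generated by $\partial V_X$.

We use two elementary facts from [FL, §2.3 and Lemma 2.7].

- The map $\pi$ is order preserving from $\{X\in L:\operatorname{rk}X\ge k\}$ to $L_P$, and it lowers rank by $k$.
- For $\lambda\in L_P$, let $X_1,\dots,X_s$ be the maximal elements of $\{X:\operatorname{rk}X\ge k,\ \pi(X)\le\lambda\}$. Then this set is the disjoint union of the sets $\{X\le X_j:\operatorname{rk}X\ge k\}$.

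*Proof of Theorem D.* The differential $\partial$ makes
$$G_i=\bigoplus_{\operatorname{rk}X=k+i}P_{\pi(X)}\otimes V_X\qquad(i\ge0)$$
into a complex of $L_P$-modules. By the second fact, $G_\bullet(\lambda)$ is the direct sum of the parts of degree at least $k$ of the complexes $V_{\le X_j}$. By total formality, $G_\bullet$ is therefore a resolution of the module
$$\Lambda_k(\lambda)=V_k\Big/\sum_{\operatorname{rk}X=k+1,\ \pi(X)\le\lambda}\partial V_X .$$
In $G_i$ each $\pi(X)$ has rank $i$, so $\Lambda_k$ is regular by Lemma 2.1.

Now $F_{\mathcal D}=\operatorname{Sym}\Lambda_k$, which is regular by Lemma 2.2(a). By Corollary 3.2, the modified Euler–Poincaré complex is exact. The bound $\operatorname{reg}\mathfrak M\le n-k$ follows from this exactness alone, as shown in the proof of [FL, Theorem 6.9]. Generation in degree one is Corollary 6.2. ∎
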